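# Energy dynamics of anisotropic Heisenberg chains and the singularities of spinon optical absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the corner transfer matrix to compute the energy dynamical correlation function of the spin 1/2 XYZ antiferromagnet at arbitrary anisotropy. The two-spinon part is obtained in closed form. On the critical XXZ line all multispinon parts are reduced to known sine-Gordon form factors. The results are applied to phonon assisted optical absorption. In a gapped chain the full line shape has exactly one divergence, a logarithm whose coefficient we find. This coefficient vanishes as the gap closes. In critical chains the two-spinon line shape has a finite cusp in place of the logarithm proposed for Sr₂CuO₃. Sum rules show that it holds at least 97% of the first frequency moment at the isotropic point.

---

The spin dynamics of the Heisenberg chain is by now known in great detail. Exact two-spinon results exist at the isotropic point [1], on the critical XXZ line [2] and for the XYZ chain [3,4], and the isotropic expansion has been carried to six spinons [5]. Less is known about the bond energy, the operator that couples to phonons [6] and to infrared light [7]. Lorenzana and Eder [8] fitted an ansatz for its correlation function to finite rings. The ansatz describes the mid-infrared band of Sr₂CuO₃ [9] and gives a logarithmic divergence at the top of the spinon band. Later work provided Bethe ansatz numerics for long chains [10] and a thermal form factor series whose terms require solving nonlinear integral equations [11].

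In this letter we replace the ansatz by a calculation valid for all antiferromagnetic anisotropies, and we use it to determine the singularity of the absorption. We work within the vertex operator description of the infinite chain. The results are exact in the same sense as those of Refs. [1–4], and the properties taken from that description are listed below.

Our Hamiltonian is

$$H=\sum_jB_j,\qquad B_j=\sum_{a=x,y,z}J_aS^a_jS^a_{j+1},\qquad J_z\ge J_x\ge J_y\ge0. \tag{1}$$

Setting the overall scale $J$ to one, we use Baxter's parametrization [12,2],

$$J_{x,y}={\rm cn}^2\lambda\pm\kappa\,{\rm sn}^2\lambda,\qquad J_z={\rm dn}\,\lambda,\qquad v=\frac{\pi\,{\rm sn}\lambda\,{\rm cn}\lambda}{2\lambda}, \tag{2}$$

where the elliptic functions have modulus $\sqrt{1-\kappa^2}$. With $\mathsf K,\mathsf K'$ the complete elliptic integrals of modulus $\kappa$, we define

$$\epsilon=\pi\lambda/2\mathsf K,\qquad T=\pi^2/\epsilon,\qquad \xi=\mathsf K'/\lambda-1\ge1,\qquad K=(1+\xi)/2\xi.$$

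The case $\xi=1$ is the anisotropic XY chain, and $\xi=\infty$ is the gapped XXZ chain with $\Delta=\cosh\epsilon$. The limit $\epsilon\to0$ gives, after relabeling the axes, the critical XXZ chain with $\Delta=\cos[\pi/(\xi+1)]$, velocity $v$ and Luttinger parameter $K$.

With $\delta B_j=B_j-\langle B_j\rangle$, the function to be computed is

$$S(p,\omega)=\frac1{2\pi}\sum_j\int dt\,e^{i\omega t-ipj}\langle\delta B_j(t)\,\delta B_0\rangle. \tag{3}$$

It equals $-2N\,{\rm Im}\,G(p,\omega)$ in the notation of Ref. [8].

The free case $\Delta=0$ suggests how to proceed. There $B_0$ creates two spinons of momenta $k_1,k_2\in(0,\pi)$ with amplitude $\sin[(k_1-k_2)/2]$. Introduce rapidities by $\tan(k_j/2)=e^{\theta_j}$ and normalize the states in these variables. The amplitude becomes

$$\frac{\sin[(k_1-k_2)/2]}{\sqrt{\cosh\theta_1\cosh\theta_2}}=\sin^2\frac P2\;\frac{\sinh(\theta/2)}{\cosh^2(\theta/2)}, \tag{4}$$

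with $P=k_1+k_2$ and $\theta=\theta_1-\theta_2$. Apart from the factor $\sin^2(P/2)$, it depends only on the rapidity difference. We will show that this holds for any anisotropy and any number of spinons.

For $\epsilon>0$ the chain is gapped and has two Néel vacua, $\sigma=0,1$. We need four of its known properties [12–14,2,3].

(a) Define, up to an additive constant, the corner Hamiltonians $L_j=v^{-1}\sum_{r\ge1}rB_{j+r}$. The reduced density matrix of the half chain $j\ge1$ is proportional to $e^{-2\pi L_0}$. In either vacuum sector,

$${\rm Tr}_\sigma\, e^{-\beta L_0}=\prod_{l\ge1}\left(1+e^{-\beta\epsilon l/\pi}\right). \tag{5}$$

(b) Spinons are created by operators $Z_\mu(\theta)$, $\mu=\pm$, which exchange the sectors. Spin reversal sends $(\sigma,\mu)$ to $(1-\sigma,-\mu)$. Acting on sector $\sigma$,

$$e^{-i\eta L_0}Z_\mu(\theta)e^{i\eta L_0}=Z_\mu(\theta+\eta),\qquad Z_\mu(\theta+T)=(-1)^\sigma\mu Z_\mu(\theta). \tag{6}$$

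An operator $O$ on the half chain has matrix elements

$${}_\sigma\langle0|O|\theta_1\dots\theta_n\rangle_\sigma=\frac{{\rm Tr}_\sigma[e^{-2\pi L_0}O\,Z_{\mu_1}(\theta_1)\cdots Z_{\mu_n}(\theta_n)]}{{\rm Tr}_\sigma\, e^{-2\pi L_0}}, \tag{7}$$

which are analytic at real rapidities. The states with even $n$ are complete, with measure $(1/n!)\prod_j d\theta_j/2\pi$ over one period $T$.

(c) A spinon has momentum $k(\theta)$, with $k(0)=\pi/2$, and energy

$$E(\theta)=vk'(\theta)=v\sum_{l\in\mathbb Z}{\rm sech}(\theta+lT)=E_+\,{\rm dn}(E_+\theta/v). \tag{8}$$

Here $E_+=E(0)$ and $E_-=E(T/2)$ are the band edges, and the modulus is $(1-E_-^2/E_+^2)^{1/2}$. Note that $k(\theta+T)=k(\theta)+\pi$. A state has energy $\Omega=\sum E(\theta_j)$. Translation by one site exchanges the sectors and multiplies the state by $e^{iP}$, where $P=\sum k(\theta_j)$.

(d) The product $Z_\mu(\theta_1)Z_{\mu'}(\theta_2)$ has the pole $i\delta_{\mu,-\mu'}/(\theta-i\pi)$. For $\xi\ge1$ there are no bound states. This pole and its images under Eq. (6) are then the only singularities of ${\rm Tr}[e^{-\beta L_0}ZZ]$ in $0\le{\rm Im}\,\theta\le\beta$. Exchanging the two rapidities in $Z_+Z_-+Z_-Z_+$ produces the factor $R(\theta)=-(b+c)/\Lambda$. Here $b,c$ are the eight-vertex weights and $\Lambda$ is the partition function per site. They are taken at crossing parameter $x=e^{-\epsilon}$, shifted nome $q=x^{2\xi}$ and spectral parameter $z=e^{i\epsilon\theta/\pi}$.

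We first put $R$ in Fourier form. Since $R(\theta)R(-\theta)=1$, only the odd part of $\ln(b+c)-\ln\Lambda$ is needed. At fixed $c$, the sum $b+c$ is the product $(xz,\,q/xz,\,-x/z,\,-qz/x;\,q)_\infty$ times an even function of $\theta$. Its logarithm gives the odd harmonics below, and Baxter's series for $\ln\Lambda$ (Ref. [12], Sec. 10.8) gives the even ones:

$$R(\theta)=-\exp\Big[-i\sum_{l\ge1}\frac{s_l}{l}\sin\frac{l\epsilon\theta}{\pi}\Big], \tag{9}$$

$$s_l=\begin{cases}\dfrac{2\sinh[2(\xi-1)t]}{\sinh2\xi t},& l\ \text{odd},\\[3mm] -\dfrac{4\sinh^2[(\xi-1)t]\tanh t}{\sinh2\xi t},& l\ \text{even},\end{cases}\qquad t=\frac{l\epsilon}2. \tag{10}$$

The starting point of the calculation is that the bond energy is a second difference,

$$B_j=v\,(L_{j-1}-2L_j+L_{j+1})+\text{const}.$$

Write the matrix element (7) of $L_0$ as $f_n+(-1)^\sigma\tilde f_n$. Since $L_0$ commutes with $e^{i\eta L_0}$, Eq. (6) shows that $f_n$ and $\tilde f_n$ depend only on rapidity differences. Translating with (c) and taking the second difference, we get

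$${}_\sigma\langle0|B_j|\theta_1\dots\theta_n\rangle_\sigma=-4v\,e^{iPj}\Big[\sin^2\frac P2\,f_n+(-1)^{\sigma+j}\cos^2\frac P2\,\tilde f_n\Big]. \tag{11}$$

Spin reversal makes Eq. (3) the same in both vacua, so we can average over $\sigma$. This removes the cross terms between $f_n$ and $\tilde f_n$. Shifting one rapidity by $T$ turns $f_n$ into $\pm\tilde f_n$ and $P$ into $P+\pi$. The two terms therefore combine into one integral over $0\le\theta_j<2T$, and $S=\sum_nS_n$ with

$$S_n(p,\omega)=16v^2\sin^4\frac p2\int dw_n\,2\pi\delta(p-P)\,\delta(\omega-\Omega), \tag{12}$$

$$dw_n=\frac2{n!}\sum_{\mu_1\dots\mu_n}|f_n|^2\prod_j\frac{d\theta_j}{4\pi}. \tag{13}$$

Momenta are understood modulo $2\pi$.

Next we compute $f_2$. Shifting both rapidities by $T$ shows that it vanishes unless $\mu_2=-\mu_1$. By spin reversal the two remaining components are equal to one function $f(\theta)$, which has period $2T$. Consider

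$$g_\beta(\theta)=\frac12\sum_\sigma\frac{{\rm Tr}_\sigma[e^{-\beta L_0}Z_+(\theta_1)Z_-(\theta_2)]}{{\rm Tr}_\sigma\, e^{-\beta L_0}}.$$

Property (d) gives $g_\beta(\theta)=R(\theta)g_\beta(-\theta)$. Cyclicity of the trace and Eq. (6) give $g_\beta(\theta)=g_\beta(i\beta-\theta)$. The poles displaced by $T$ cancel in the sum over $\sigma$, so modulo $2T$ the singular part is

$$\frac{i}{\theta-i\pi}+\frac{i}{i\beta-i\pi-\theta}.$$

At $\beta=2\pi$ the function $g_\beta$ is the overlap of the vacuum with an excited state, and it vanishes identically. Hence $f=-\partial_\beta g_\beta|_{\beta=2\pi}$. Differentiating the relations above, we obtain

$$f(\theta)=R(\theta)f(-\theta),\qquad f(\theta)=f(2\pi i-\theta),\qquad f(\theta)\simeq-\frac1{(\theta-i\pi)^2}, \tag{14}$$

with no other singularity, modulo $2T$, in $0\le{\rm Im}\,\theta\le2\pi$. The solution is

$$\boxed{\,f(\theta)=\frac i4\,k''(\theta/2)\,\exp\sum_{l\ge1}\frac{s_l}{l}\,\frac{\sin^2[l\epsilon(i\pi-\theta)/2\pi]}{\sinh l\epsilon}\,}. \tag{15}$$

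To verify this, note from Eq. (8) that the prefactor is odd, is symmetric about $i\pi$, and has the required double pole. Since $s_l=O(e^{-l\epsilon})$, the exponential is analytic and nonzero for $-\pi<{\rm Im}\,\theta<3\pi$. It is symmetric about $i\pi$ and equals one there. Finally, the identity $\sin^2(A-B)-\sin^2(A+B)=-\sin2A\sin2B$ shows that the ratio of its values at $\theta$ and $-\theta$ is $-R(\theta)$.

The solution is also unique. The ratio of any solution to Eq. (15) is an even function with periods $2T$ and $2\pi i$. Its poles could lie only at the simple zeros $\theta=0,T$ of the prefactor. The ratio is even about both points, so it cannot have simple poles there. It is therefore constant, and the double pole fixes the constant to be one.

The two-spinon correlation function of the XYZ chain is thus

$$S_2(p,\omega)=\frac{4v^2}{\pi}\sin^4\frac p2\sum\frac{|f(\theta_1-\theta_2)|^2}{|\partial(P,\Omega)/\partial(\theta_1,\theta_2)|}, \tag{16}$$

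summed over the solutions of $P=p$, $\Omega=\omega$ in $[0,2T)^2$. For $\omega<4E_-$ this is the whole of $S$.

In the critical limit we can find all the $f_n$. As $\epsilon\to0$, spinons with $\theta$ near $0$ become those of the XXZ chain, with $k=2\arctan e^\theta$ [2]. Spinons with $\theta$ near $T/2$ become the solitons of the sine-Gordon theory with S-matrix parameter $\xi$ [15,4]. These two regions are related by a common shift of the rapidities, so they are described by the same function $f_n$.

We evaluate it in the second region. There the uniform part of $B_j$ becomes the energy density $vT_{00}$. The staggered part is a field of dimension $K$, so $\tilde f_n$ vanishes with the gap. Conservation of the stress tensor makes the form factor of $T_{00}$ equal to $-P^2F^\Theta_n/\mathcal M^2$. Here $F_n^\Theta$ is the form factor of its trace and $\mathcal M$ is the invariant mass of the $n$ solitons. Comparison with Eq. (11) at small $P$ gives $f_n\to F^\Theta_n/\mathcal M^2$, up to a unitary change of the labels $\mu_j$. Carrying this back to the first region, we find for $0\le\Delta\le1$

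$$S(p,\omega)=16v^2\sin^4\frac p2\sum_{n\ \rm even}\frac1{n!}\int\prod_j\frac{d\theta_j}{2\pi}\,\frac{\sum_\mu|F^\Theta_n|^2}{\mathcal M^4}\,2\pi\delta(p-P)\,\delta(\omega-\Omega). \tag{17}$$

In this formula $P$ and $\Omega$ are the lattice momentum and energy. The $F_n^\Theta$ are known for every $n$ [16], so Eq. (17) determines the correlation function at all momenta and frequencies.

For $n=2$ the limit can be taken directly in Eq. (15). The sum becomes an integral over the mean of the two lines of Eq. (10),

$$\bar s(t)=\frac{2\sinh[(\xi-1)t]\cosh[(\xi-2)t]}{\sinh2\xi t\,\cosh t}.$$

Let $\omega_1=v|\sin p|$ and $\omega_2=2v\sin(p/2)$. Four solutions survive in Eq. (16), each with Jacobian $\sin k_1\sin k_2\,(\omega_2^2-\omega^2)^{1/2}$. They have

$$\cosh^2\frac\theta2=\frac{\sin^2(p/2)}{\sin k_1\sin k_2}=\frac{\omega_2^2-\omega_1^2}{\omega^2-\omega_1^2}.$$

For $\omega_1<\omega<\omega_2$ this gives

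$$S_2(p,\omega)=\frac{v^2\sin^2(p/2)\,W(\theta)}{\pi\sqrt{\omega_2^2-\omega^2}}, \tag{18}$$

$$W(\theta)=\tanh^2\frac\theta2\,\exp\int_0^\infty\frac{dt}t\,\bar s(t)\,\frac{1-\cosh2t\cos(2t\theta/\pi)}{\sinh2t}. \tag{19}$$

At $\Delta=0$ we have $\bar s=0$ and recover the free result.

The lower threshold corresponds to large $\theta$, which is governed by small $t$. For finite $\xi$ we have $\bar s/\sinh2t=(1-K)/t+O(t)$. For $\xi=\infty$ we have $\bar s=e^{-3t}/\cosh t$ and $\bar s/\sinh2t=1/(2t)-\frac32e^{-2t}+O(t)$. These leading terms can be integrated exactly, and the oscillating remainder vanishes by the Riemann–Lebesgue lemma. Thus

$$W\simeq W_0\,e^{(1-K)\theta}\quad(\Delta<1),\qquad W\simeq W_1\,\theta^{-3/2}e^{\theta/2}\quad(\Delta=1), \tag{20}$$

where

$$\ln W_0=\int_0^\infty\frac{dt}t\Big[\frac{\bar s}{\sinh2t}-\frac{1-K}t\Big],\qquad \ln\frac{W_1}{\pi^{3/2}}=\int_0^\infty\frac{dt}t\Big[\frac{\bar s}{\sinh2t}-\frac1{2t}+\frac32e^{-2t}\Big].$$

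The threshold singularity is $(\omega-\omega_1)^{K-1}$. At $\Delta=1$ it acquires a factor $|\ln(\omega-\omega_1)|^{-3/2}$, with the exponent that field theory predicts for the dimer operator [17]. This factor is absent from the ansatz of Ref. [8], and it will decide the nature of the absorption peak.

Two sum rules tell us how much weight lies beyond two spinons. Put $w_n=\int dw_n$. By completeness, $\sum w_n$ is the variance of $L_0$, and Eq. (5) gives

$$\sum_nw_n=\frac{\epsilon^2}{4\pi^2}\sum_{l\ge1}\frac{l^2}{\cosh^2l\epsilon}. \tag{21}$$

As $\epsilon\to0$ this approaches $T/48\pi^2$. That is the value required by Cardy's sum rule [18] for $F^\Theta_n$ with central charge one, so the limiting form factors exhaust Eq. (21).

For the second sum rule we average Eq. (12) over a common shift $\eta$ of the rapidities, which leaves $dw_n$ invariant. Since $\Omega=v\,dP/d\eta$ and $P$ advances by $2\pi n$ over the period $2T$, the average of $2\pi\Omega\,\delta(p-P)$ is $\pi nv/T$. Therefore

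$$\int d\omega\,\omega S_n=\frac{16\pi v^3}{T}\,nw_n\sin^4\frac p2,\qquad \int d\omega\,\omega S=\frac83D\sin^4\frac p2. \tag{22}$$

The constant $D$ follows by averaging over $p$, which gives a double commutator:

$$D=\langle[B_0,[B_1,B_0]]\rangle=\frac{J_xJ_yJ_z}2\langle{\bf S}_0\cdot{\bf S}_2\rangle-\frac14\sum_aJ_a\Big(\sum_{b\ne a}J_b^2\Big)\langle S^a_0S^a_1\rangle. \tag{23}$$

No choice of parameters in the ansatz of Ref. [8] satisfies Eq. (22), since its two terms contribute $p^{7/2}$ and $p^2$ at small $p$.

Equations (21) and (22) fix the mean spinon number $\bar n=\sum nw_n/\sum w_n$. On the critical line $\bar n=8\pi D/v^3$. All other sectors have $n\ge4$, so $\sum nw_n\ge2w_2+4(\sum w_n-w_2)$. The two-spinon share of the first moment is then the same at every $p$ and obeys

$$r_2=\frac{2w_2}{\sum_nnw_n}\ \ge\ \frac4{\bar n}-1. \tag{24}$$

The short-range correlations in Eq. (23) are known exactly on the critical line [19]. At $\Delta=1/2$ they give $D=45/256$, so $\bar n=10\pi/(9\sqrt3)$ and $r_2>0.984$. At $\Delta=1$ they give $D=\frac98\zeta(3)-\frac32\ln2$, so $\bar n=2.027$ and $r_2>0.973$.

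The sum rules also provide two tests of Eq. (15). At $\xi=1$ it reduces to

$$f=-i\,\frac{\epsilon^2}{\pi^2}\sum_{l\ge1}\frac{l\sin(l\epsilon\theta/\pi)}{\cosh l\epsilon}.$$

By Parseval's identity $w_2$ then saturates Eq. (21), as it must for free fermions. In the Ising limit of the XXZ chain, Eq. (15) gives $w_2=(\epsilon x/\pi)^2(1+2x^2+\dots)$. In units where $J_x=J_y=1$, the two-spinon first moment is then $[\Delta-1/(2\Delta)+\dots]\sin^4(p/2)$. Ordinary perturbation theory for Eq. (23) gives $D=3\Delta/8-3/(16\Delta)+\dots$, in agreement to both orders.

We now turn to the optical spectrum. In the theory of Refs. [7,8] the absorption coefficient is $\alpha(\omega)=\alpha_0\,\omega I(\omega-\omega_\parallel)$, where $\omega_\parallel$ is the phonon frequency and

$$I(\omega)=8\int_0^{2\pi}\frac{dp}{2\pi}\sin^4\frac p2\,S(p,\omega). \tag{25}$$

For anisotropic chains this assumes that the phonon modulates the three couplings in the same proportion. The two-spinon part is

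$$I_2(\omega)=\frac{16v^2}{\pi^2}\int_0^{2T}\!d\theta_1\int_0^{2T}\!d\theta_2\,\sin^8\frac P2\,|f(\theta_1-\theta_2)|^2\,\delta(\omega-\Omega). \tag{26}$$

Equation (22) gives $\int\omega I\,d\omega=35D/6$, which allows $\alpha_0$ to be read from the integrated spectrum without a fit. The remainder $I-I_2$ is nonnegative and holds the fraction $1-r_2$ of this integral. At the isotropic point that is less than 2.7%.

Consider first a gapped chain. Only the finitely many sectors with $nE_-\le\omega$ contribute at frequency $\omega$. Each is a density of states on an $n$-dimensional torus, with a smooth weight and nondegenerate stationary points. Such a density is continuous for $n\ge4$. For $n=2$ the extrema of $\Omega$ produce no step, because $f(0)=f(T)=0$.

There remain eight saddle points, with one spinon at the top of the band and the other at the bottom. At each of them $\sin^8(P/2)=1/16$ and $|f|=|f(T/2)|$. The integral of the delta function near one saddle is $2\,|E''(0)E''(T/2)|^{-1/2}\ln(1/|\omega-E_+-E_-|)$. From Eq. (8),

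$$v^4|E''(0)E''(T/2)|=E_+E_-(E_+^2-E_-^2)^2,\qquad v^2|k''(T/4)|=\sqrt{E_+E_-}\,(E_+-E_-).$$

Hence the *full* line shape diverges at a single frequency, where

$$\boxed{\,I(\omega)\simeq\frac{\sqrt{E_+E_-}\,(E_+-E_-)}{\pi^2(E_++E_-)}\;Y\,\ln\frac1{|\omega-E_+-E_-|}\,}, \tag{27}$$

$$\ln Y=\sum_{l\ge1}\frac{s_l}l\,\frac{1-\cosh l\epsilon\,\cos(l\pi/2)}{\sinh l\epsilon}. \tag{28}$$

As the gap closes, $E_-\simeq4ve^{-T/2}$. For odd $l$ and small $l\epsilon$ the summand of Eq. (28) is $4(1-K)/(l^2\epsilon)$, and these terms add up to $(1-K)T/2$. For finite $\xi$ the rest of the sum stays bounded. For $\xi=\infty$ the odd and even terms also contain $-2/l$ and $-1/l$ up to $l\sim1/\epsilon$, which contribute $-\frac32\ln T$. The coefficient of the logarithm therefore vanishes as $E_-^{K-1/2}$ on approaching a critical chain with $\Delta<1$. It vanishes as $|\ln E_-|^{-3/2}$ when $\Delta\to1$ from the Ising side. Both statements include all spinon sectors.

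On the critical line itself Eq. (26) becomes

$$I_2(\omega)=\frac{2v^2}{\pi^2}\int_0^\pi\!dk_1\int_0^\pi\!dk_2\,\sin^6\frac P2\;W(\theta)\,\delta(\omega-v\sin k_1-v\sin k_2). \tag{29}$$

Put $\omega=v(1+\nu)$. The singularity at $\nu=0$ comes from four equivalent points on the boundary of the square. Near one of them $k_1=\pi/2+u$, $k_2\simeq\nu+u^2/2$ and $e^\theta\simeq2/k_2$. Together they contribute

$$\frac v{\pi^2}\int du\;W\Big(\ln\frac4{u^2+2\nu}\Big),$$

taken over small $u$ with $u^2+2\nu>0$.

By Eq. (20), the integrand at $\nu=0$ behaves as $|u|^{2K-2}$ for $\Delta<1$ and as $|u|^{-1}|\ln|u||^{-3/2}$ for $\Delta=1$. Both are integrable, so $I_2(v)$ is finite. The ansatz of Ref. [8] gives $|u|^{-1}$, which is the origin of its divergence.

For $\Delta<1$, subtracting the value at $\nu=0$ leaves a beta integral. The leading behavior is

$$I_2(\omega)-I_2(v)\simeq-C\,|\nu|^{K-1/2}\times\begin{cases}1,&\nu<0,\\ \sin\pi K,&\nu>0,\end{cases} \tag{30}$$

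with $C=2^{3/2-K}\pi^{-5/2}\,vW_0\,\Gamma(K)\,|\Gamma(\tfrac12-K)|$.

For $\Delta=1$, a nonzero $\nu$ removes the region $|u|<|\nu|^{1/2}$ from the integral, up to terms of order $|\ln|\nu||^{-3/2}$. Integrating over that region, with $v=\pi/2$, we get

$$I_2(\omega)-I_2(v)\simeq-\frac{2W_1}{\pi\sqrt{\ln(1/|\nu|)}}. \tag{31}$$

The peak is a cusp of finite height. It is one-sided in the free case and symmetric, to leading order, in the isotropic one. It still lies at $\pi J/2$ above the phonon frequency, so the method of Ref. [8] for measuring $J$ in Sr₂CuO₃ is unaffected. The approach to the maximum in Eq. (31) is so slow that a finite resolution could make it hard to tell from a divergence.

Equations (30) and (31) concern the two-spinon part. On the critical line we have bounded the integrated weight of the other sectors, but we have not shown that their sum is bounded at the peak. We have also not refitted the experimental data.

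To summarize, the energy correlation function of the XYZ antiferromagnet follows from the matrix elements of its corner Hamiltonian. This gives the two-spinon part in closed form at every anisotropy, the complete spinon expansion on the critical line, and a bound on the error of the two-spinon truncation. It also gives the exact logarithmic singularity of the absorption in gapped chains and shows that its coefficient vanishes at criticality.

The calculations closest to ours are those of Refs. [2–4], which treat single spin operators. We have taken the framework and the critical limit from them. The view of the corner Hamiltonian as a lattice boost is due to Tetel'man and Thacker [20], and equations of the type (14) go back to Karowski and Weisz [21]. Equation (11) is a lattice counterpart of the factorization of stress tensor form factors in field theory [16]. The average over a common rapidity shift was used by McCulloch and Osborne [5] for the spin structure factor of the isotropic chain. Suzuura *et al.* [9] obtained a cusp from free fermion matrix elements, which corresponds to $K=1$ in Eq. (30).

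---

[1] A. H. Bougourzi, M. Couture, and M. Kacir, Phys. Rev. B **54**, R12669 (1996); M. Karbach *et al.*, Phys. Rev. B **55**, 12510 (1997).

[2] J.-S. Caux, H. Konno, M. Sorrell, and R. Weston, J. Stat. Mech. (2012) P01007; arXiv:1110.6641.

[3] M. Lashkevich, Nucl. Phys. B **621**, 587 (2002); hep-th/0103144.

[4] S. Lukyanov and V. Terras, Nucl. Phys. B **654**, 323 (2003); hep-th/0206093.

[5] I. P. McCulloch and J. J. Osborne, arXiv:2610.42127.

[6] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).

[7] J. Lorenzana and G. A. Sawatzky, Phys. Rev. Lett. **74**, 1867 (1995); Phys. Rev. B **52**, 9576 (1995).

[8] J. Lorenzana and R. Eder, Phys. Rev. B **55**, R3358 (1997); cond-mat/9608035.

[9] H. Suzuura, H. Yasuhara, A. Furusaki, N. Nagaosa, and Y. Tokura, Phys. Rev. Lett. **76**, 2579 (1996).

[10] A. Klauser, J. Mossel, J.-S. Caux, and J. van den Brink, Phys. Rev. Lett. **106**, 157205 (2011); A. Klauser, J. Mossel, and J.-S. Caux, J. Stat. Mech. (2012) P03012.

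[11] F. Göhmann, K. K. Kozlowski, and M. D. Minin, arXiv:2307.13789.

[12] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic, London, 1982).

[13] M. Jimbo and T. Miwa, *Algebraic Analysis of Solvable Lattice Models* (AMS, Providence, 1995); O. Foda *et al.*, Prog. Theor. Phys. Suppl. **118**, 1 (1995).

[14] S. Lukyanov, Commun. Math. Phys. **167**, 183 (1995).

[15] A. Luther, Phys. Rev. B **14**, 2153 (1976).

[16] F. A. Smirnov, *Form Factors in Completely Integrable Models of Quantum Field Theory* (World Scientific, Singapore, 1992).

[17] I. Affleck, D. Gepner, H. J. Schulz, and T. Ziman, J. Phys. A **22**, 511 (1989).

[18] J. L. Cardy, Phys. Rev. Lett. **60**, 2709 (1988).

[19] M. Takahashi, J. Phys. C **10**, 1289 (1977); G. Kato, M. Shiroishi, M. Takahashi, and K. Sakai, J. Phys. A **36**, L337 (2003). At $\Delta=1$, $\langle{\bf S}_0\cdot{\bf S}_1\rangle=\frac14-\ln2$ and $\langle{\bf S}_0\cdot{\bf S}_2\rangle=\frac14-4\ln2+\frac94\zeta(3)$. At $\Delta=\frac12$, with $z$ the anisotropy axis, $\langle S^x_0S^x_1\rangle=-\frac5{32}$, $\langle S^z_0S^z_1\rangle=-\frac18$ and $\langle{\bf S}_0\cdot{\bf S}_2\rangle=\frac3{16}$.

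[20] M. G. Tetel'man, Sov. Phys. JETP **55**, 306 (1982); H. B. Thacker, Physica D **18**, 348 (1986).

[21] M. Karowski and P. Weisz, Nucl. Phys. B **139**, 455 (1978).
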